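\documentclass[11pt, oneside, a4paper]{article}
\usepackage{cite}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{prf}{\noindent {\bf Proof.}\rm}{\qed\medskip}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\eq}[1]{\equiv_{#1}}

\begin{document}
\title{\Large\bf Congruence lattices of semigroups and groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1982 Lampe represented every algebraic lattice with compact greatest element as the congruence lattice of a groupoid. We prove that the groupoid can always be taken to be a semigroup. It follows that every finite lattice is the congruence lattice of a semigroup, and that the congruence lattices of congruence Noetherian semigroups are exactly the lattices with a least element and the ascending chain condition. We also prove that every distributive algebraic lattice is the congruence lattice of a groupoid. This answers the question whether finitely many operations suffice to represent all such lattices.
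\end{abstract}

\section{Introduction and main results}

Graph inverse semigroups arose from a representation problem: Ash and Hall \cite{AshHall} used them to realize partially ordered sets as the nonzero $\mathcal J$-classes of inverse semigroups. Their congruences are now well understood. Following work of Mesyan and Mitchell \cite{MesyanMitchell}, Wang \cite{Wang} described all of them and deduced that the semigroup of a finite graph is {\it congruence Noetherian}, that is, satisfies the ascending chain condition on congruences. The resulting lattices are rather special. For instance, they are always upper semimodular (see \cite{LuoWang}, and also \cite{AMM, LuoWangWei}). This leads back to the general problem behind such descriptions: which lattices are congruence lattices of semigroups, and in particular of congruence Noetherian ones?

An element $\al$ of a complete lattice $L$ is {\it compact} if $\al \le \bigvee A$ implies $\al \le \bigvee A'$ for some finite $A' \subseteq A$. The lattice is {\it algebraic} if each element is a join of compact elements. A {\it groupoid} is a set with one binary operation. The congruence lattice $\Con A$ of any algebra $A$ is algebraic.

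Gr\"atzer and Schmidt \cite{GratzerSchmidt} proved that every algebraic lattice is the congruence lattice of an algebra, with no bound on the number of operations. Freese, Lampe and Taylor \cite{FLT} showed that no fixed set of operations suffices, and Taylor \cite{Taylor} found a countable algebraic lattice that is not the congruence lattice of any semigroup. On the positive side, Lampe \cite{Lampe} proved that every algebraic lattice with compact greatest element is the congruence lattice of a groupoid. For semigroups, Popovich and Repnitskii \cite{PopovichRepnitskii} represented certain distributive algebraic lattices, including those whose compact elements form a sublattice with a greatest element.

For arbitrary distributive algebraic lattices the familiar classes of algebras do not suffice. Groups, rings and modules fail by R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung \cite{RTW}, and lattices fail by Wehrung \cite{Wehrung}. It is a long-standing question whether every such lattice is the congruence lattice of an algebra with finitely many operations (see \cite{LampeSurvey, RTW}). To our knowledge this has remained open, as has the question whether every finite lattice is the congruence lattice of a semigroup.

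In this paper we answer both questions affirmatively.

\begin{thm} \label{Main1}
Every algebraic lattice $L$ with compact greatest element is isomorphic to the congruence lattice of a semigroup $S$. If $|L| > 1$, then $S$ can be chosen simple, left cancellative, without idempotents, and of cardinality $\aleph_0 + |D|$, where $D$ is the set of compact elements of $L$.
\end{thm}

By Taylor's example the compactness hypothesis cannot be omitted.

\begin{thm} \label{Main2}
Every distributive algebraic lattice is isomorphic to the congruence lattice of a groupoid with a left zero.
\end{thm}

Theorem~\ref{Main1} settles the Noetherian case completely.

\begin{cor} \label{Noetherian}
A lattice is isomorphic to the congruence lattice of a congruence Noetherian semigroup if and only if it has a least element and satisfies the ascending chain condition. In particular, every finite lattice is isomorphic to the congruence lattice of a semigroup.
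\end{cor}

Both proofs use distances whose values are compact elements, and join two points by a chain of copies of a space. These ideas go back to J\'onsson \cite{Jonsson} and Pudl\'ak \cite{Pudlak76}. The relations in Proposition~\ref{Step} are in the spirit of Byleen's embeddings \cite{Byleen} and of the relation $e^\ast e = r(e)$ in a graph inverse semigroup.

The difficulty is that the new points must be multiplied, and any two products must again have a compact distance. For Theorem~\ref{Main1} we ensure this by three conditions on factorizations (Definition~\ref{Rigid}) that survive each extension. For Theorem~\ref{Main2} we replace meets of compact elements, which need not be compact, by a multiplication on an auxiliary semilattice (Lemma~\ref{Cover}).

\section{Proof of the main results}

{\it Throughout, $L$ is an algebraic lattice with least element $0$ and greatest element $1 \ne 0$, and $D$ is its $(\vee, 0)$-semilattice of compact elements.} The one-element lattice is represented by the trivial semigroup.

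A {\it space} is a set $X$ with a {\it distance} $\de : X \times X \to D$. This means that $\de$ is symmetric, that $\de(x, y) = 0$ exactly when $x = y$, and that $\de(x, z) \le \de(x, y) \vee \de(y, z)$. For $\te \in L$ we write $x \eq\te y$ if $\de(x, y) \le \te$. A groupoid with a distance is {\it metric} if every $\eq\te$ is a congruence.

If $\de$ maps onto $D$, then $\te \le \te'$ if and only if $\eq\te$ is contained in $\eq{\te'}$. So to represent $L$ it suffices to find a metric groupoid whose distance maps onto $D$ and whose only congruences are the relations $\eq\te$.
\bigskip

We begin with Theorem~\ref{Main1}, so {\it assume that $1$ is compact}. Call $\te \in L$ {\it proper} if $\te \ne 1$. For a metric semigroup $S$, let $S^\ep$ be $S$ with a new identity $\ep$ adjoined, where $\de(\ep, s) = 1$ for all $s \in S$. This is a metric monoid, in which $\ep$ is alone in its class for every proper $\te$.

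\begin{defn} \label{Rigid}
A metric semigroup $S$ is {\it rigid} if the following hold for all proper $\te, \te'$ and all $p, p', q, q' \in S^\ep$:
\begin{description}
\item[{\rm(R1)}] if $pq \eq\te pq'$, then $q \eq\te q'$;
\item[{\rm(R2)}] if $p \eq\te p'q'$ and $p' \eq{\te'} pq$, then $q = q' = \ep$;
\item[{\rm(R3)}] if $pq \eq\te p'q'$, $pq \eq{\te'} p'q'$ and $p \eq\te p'$, then $p \eq{\te'} p'$.
\end{description}
\end{defn}

The union of a chain of rigid semigroups under isometric inclusions is rigid.

\begin{lem} \label{Start}
There is a rigid semigroup of cardinality $\aleph_0 + |D|$ whose distance maps onto $D$.
\end{lem}

\begin{prf}
Take the free semigroup on the set $D$. Give distinct letters $\al, \be$ the distance $\al \vee \be$. Give two words of equal length the join of the distances of corresponding letters, and two words of different lengths the distance $1$. Then (R1)--(R3) follow by comparing lengths.
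\end{prf}

Let $S$ be a rigid semigroup, let $a \ne b$ in $S$, and let $Y$ be a space with points $c_1 \ne d_1$ and $c_2 \ne d_2$ such that
$$
\de(a, b) \le \ga := \de(c_1, d_1) \vee \de(c_2, d_2).
$$
Put $(c_i, d_i) = (c_{i-2}, d_{i-2})$ for $3 \le i \le 6$. Take isometric copies $Y_i = f_i(Y)$, $1 \le i \le 6$, and form $Z$ from the disjoint union of $S, Y_1, \dots, Y_6$ by identifying
\begin{equation} \label{joints}
a = f_1(c_1), \qquad f_i(d_i) = f_{i+1}(c_{i+1}) \quad (1 \le i \le 5), \qquad f_6(d_6) = b.
\end{equation}
Thus $Z$ is a cycle of seven {\it pieces}, which meet in seven {\it joints}. The two joints of each piece have distance at most $\ga$ in that piece. A {\it $\te$-path} is a sequence of points of $Z$ in which consecutive points are $\eq\te$-related within a common piece. If a $\te$-path crosses two consecutive copies $Y_i, Y_{i+1}$ from joint to joint, then $\ga \le \te$.

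\begin{lem} \label{Cycle}
There is a distance on $Z$, extending the distances of the pieces, such that $p \eq\te q$ if and only if a $\te$-path joins $p$ to $q$.
\end{lem}

\begin{prf}
A shortest $\te$-path has only joints as inner points and runs around the cycle in one direction. Suppose that it joins two points of one piece by crossing all the other pieces. Then $\ga \le \te$, so the two points are already related within their piece.

For points $p, q$ of different pieces there are two routes around the cycle. Let $\de_1, \de_2 \in D$ be the joins of the distances along them. Then a $\te$-path joins $p$ to $q$ if and only if $\de_1 \le \te$ or $\de_2 \le \te$. One of the pairs $\{Y_1, Y_2\}$, $\{Y_3, Y_4\}$, $\{Y_5, Y_6\}$ contains neither of the two given pieces. It is crossed by one route, say the second, so $\ga \le \de_2$. Then $p$ and $q$ are within $\de_2$ of both joints of their respective pieces, whence $\de_1 \le \de_2$. We take $\de(p, q) = \de_1$.
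\end{prf}

We call the points of $Z \setminus S$ {\it letters}. The {\it anchor} $\bar z$ of a letter $z$ is $a$ if $z \in Y_1 \cup Y_2 \cup Y_3$, and $b$ otherwise. A point of $Z$ is {\it $\te$-old} if it is $\eq\te$-related to a point of $S$, and {\it $\te$-new} otherwise.

\begin{lem} \label{Anchor}
Let $z, z'$ be letters and $\te, \te' \in L$.
\begin{description}
\item[{\rm(1)}] If $z$ is $\te$-old, then $z \eq\te \bar z$;
\item[{\rm(2)}] any two $\te$-old points of the same copy $Y_i$ are $\eq\te$-related;
\item[{\rm(3)}] if $z \eq\te z'$, $z$ is $\te$-new, and $z, z'$ are both $\te'$-old, then $z \eq{\te'} z'$.
\end{description}
\end{lem}

\begin{prf}
Let $p \in Y_i$ be $\te$-old. If $\ga \le \te$, then $p \eq\te a \eq\te b$. Otherwise no $\te$-path crosses two consecutive copies, so either $i \le 2$ and $p \eq\te a$, or $i \ge 5$ and $p \eq\te b$. This gives (1) and (2).

If (3) fails, then by the same observation one of $z, z'$ lies in $Y_1 \cup Y_2$ and the other in $Y_5 \cup Y_6$. A $\te$-path between them either meets $S$ or crosses $Y_3$ and $Y_4$. In the latter case $\ga \le \te$, so all joints are $\te$-old. In both cases $z$ is $\te$-old, a contradiction.
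\end{prf}

Let $T = T(Y)$ be the free product of $S$ with the free semigroup on the letters. The elements of $T^\ep$ are the words
$$
s_0 z_1 s_1 \cdots z_m s_m
$$
with letters $z_i$ and {\it entries} $s_i \in S^\ep$. For proper $\te$, let $\eq\te$ denote the congruence on $T^\ep$ generated by the relation $\eq\te$ on $Z$. The quotient is the free product of the monoid $S^\ep / {\eq\te}$ with the free monoid on the classes of $\te$-new letters.

The {\it $\te$-form} of a word is obtained by replacing its $\te$-old letters by their anchors and multiplying out in $S^\ep$. Thus two words are $\eq\te$-related if and only if their $\te$-forms have equally many letters and all corresponding letters and entries are related. In particular, $\eq0$ is equality and $\eq\te$ restricts to the given relation on $Z$.

We have not yet shown that these congruences come from a distance, but (R1)--(R3) make sense for them.

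\begin{lem} \label{Peel}
Let $\Theta$ be a set of proper elements. Let $u = s z u_1$ and $v = s' z' v_1$, where $s, s' \in S^\ep$ and $z, z'$ are letters. Suppose that each of $z, z'$ is new for some member of $\Theta$, and that for each $\te \in \Theta$ there are $w, w' \in T^\ep$ with $uw \eq\te vw'$. Put $u^\flat = s \bar z u_1$ and $v^\flat = s' \bar z v_1$. Then for every $\te \in \Theta$:
\begin{description}
\item[{\rm(1)}] $z \eq\te z'$, and $s \eq\te s'$ if $z$ is $\te$-new;
\item[{\rm(2)}] any relation $uw \eq\te vw'$ implies $u^\flat w \eq\te v^\flat w'$.
\end{description}
\end{lem}

\begin{prf}
Take any $\te, \te' \in \Theta$ such that $z$ is $\te$-new and $z'$ is $\te'$-new. Comparing the first entries of $\te$-forms gives $s \eq\te s'r'$, where $r' \in S^\ep$ equals $\ep$ exactly when $z'$ is $\te$-new. Likewise $s' \eq{\te'} sr$, where $r = \ep$ exactly when $z$ is $\te'$-new. By (R2) in $S$ we get $r = r' = \ep$.

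Hence $z$ and $z'$ are new for the same members of $\Theta$. For these members they are the first letters of the $\te$-forms of $uw$ and $vw'$. So $s \eq\te s'$, $z \eq\te z'$ and $u_1 w \eq\te v_1 w'$, which gives (1) and (2). For the other members, Lemma~\ref{Anchor} gives $z' \eq\te z \eq\te \bar z$, and again (1) and (2) follow.
\end{prf}

\begin{lem} \label{Three}
The congruences $\eq\te$ on $T^\ep$ satisfy {\rm(R1)--(R3)}.
\end{lem}

\begin{prf}
(R1) It suffices to cancel one letter or one element of $S$. This follows from the description by $\te$-forms and from (R1) in $S$.
\medskip

(R2) Let $p \eq\te p'q'$ and $p' \eq{\te'} pq$. We use induction on the total number of letters in $p$ and $p'$. A letter that is old for both $\te$ and $\te'$ can be replaced by its anchor, so assume that $p, p'$ contain no such letter. If both contain letters, apply Lemma~\ref{Peel}(2) to $u = p$, $v = p'$ and $\Theta = \{\te, \te'\}$, and then the induction hypothesis.

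By symmetry we may now assume $p \in S^\ep$. Then all letters of $p'q'$ are $\te$-old. Suppose that $p' = s'z'v_1$ has a first letter $z'$. This letter is $\te'$-new, and comparison of first entries gives $p \eq\te s'r'$ and $s' \eq{\te'} pr$ with $r, r' \in S^\ep$ and $r' \ne \ep$. This contradicts (R2) in $S$. So $p' \in S^\ep$, and all letters of $q$ are $\te'$-old. Replacing the letters of $q$ and $q'$ by their anchors and using (R2) in $S$, we get $q = q' = \ep$.
\medskip

(R3) Let $u = pq$ and $v = p'q'$ be related for both $\te$ and $\te'$, and let $p \eq\te p'$. We use induction on the total number of letters in $u$ and $v$, and again assume that none is old for both $\te$ and $\te'$. If there are no letters, we use (R3) in $S$. Otherwise both $u$ and $v$ contain letters, and Lemma~\ref{Peel} applies. In its notation, replace the first letters $z, z'$ by $\bar z$, obtaining $u^\flat = p^\flat q^\flat$ and $v^\flat = p'^\flat q'^\flat$.

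We claim that $p^\flat \eq\te p'^\flat$. This is clear if $z$ is $\te$-old. If $z$ is $\te$-new, then $p \eq\te p'$ shows that the first letter of $u$ lies in $p$ if and only if that of $v$ lies in $p'$, and the claim follows by comparing $\te$-forms. The induction hypothesis now gives $p^\flat \eq{\te'} p'^\flat$.

If $z$ is $\te'$-old, or if neither $p$ nor $p'$ contains a letter, we are done. Otherwise $s \eq{\te'} s'$ and $z \eq{\te'} z'$, and up to symmetry there are two cases.
\medskip \\
\textbf{Case 1.} $p = szp_1$ and $p' = s'z'p_1'$. From $s \bar z p_1 \eq{\te'} s' \bar z p_1'$ and (R1) we get $p_1 \eq{\te'} p_1'$. Hence $p \eq{\te'} p'$.
\medskip \\
\textbf{Case 2.} $p = szp_1$ and $p' \in S^\ep$. Then $s' = p'r$ for some $r \in S^\ep$, so $p' \eq{\te'} s \bar z p_1 \eq{\te'} p' r \bar z p_1$. By (R1) we get $\ep \eq{\te'} r \bar z p_1$, which is impossible.
\end{prf}

\begin{prop} \label{Free}
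The congruences $\eq\te$ on $T(Y)$ come from a distance. With it, $T(Y)$ is a rigid semigroup containing $Z$ isometrically.
\end{prop}

\begin{prf}
Let $\Theta$ be a nonempty set of proper elements with meet $\te_0$, and suppose that $u \eq\te v$ for all $\te \in \Theta$. We show by induction on the number of letters that $u \eq{\te_0} v$.

A letter that is old for all members of $\Theta$ is $\eq{\te_0}$-related to its anchor, so we may assume that there is none. If no letters remain, we use the distance on $S^\ep$. Otherwise Lemma~\ref{Peel} applies. It gives $z \eq{\te_0} z'$, and $s \eq\te s'$ for some $\te \in \Theta$. By (R3) the last relation holds for all $\te \in \Theta$, so $s \eq{\te_0} s'$. By (R1) we have $u_1 \eq\te v_1$ for all $\te \in \Theta$, so $u_1 \eq{\te_0} v_1$ by induction. Thus $u \eq{\te_0} v$.

We can therefore define $\de(u, v)$ as the least proper $\te$ with $u \eq\te v$, and as $1$ if there is no such $\te$. It is compact, because $1$ is compact and a relation $u \eq\te v$ follows from finitely many generating pairs. Rigidity is Lemma~\ref{Three}.
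\end{prf}

The next step turns the maps $f_i$ into translations.

\begin{prop} \label{Step}
Let $S$ be an infinite rigid semigroup, and let $a, b, c_1, d_1, c_2, d_2 \in S$ satisfy $\de(a, b) \le \de(c_1, d_1) \vee \de(c_2, d_2)$. Then $S$ embeds isometrically in a rigid semigroup $S'$ of the same cardinality in which $(a, b)$ lies in the congruence generated by $(c_1, d_1)$ and $(c_2, d_2)$.
\end{prop}

\begin{prf}
We may assume $a \ne b$. Repeating one pair if necessary, we may also assume $c_i \ne d_i$.

By the explicit descriptions above, an isometric inclusion $Y \subseteq Y'$ induces an isometric inclusion $T(Y) \subseteq T(Y')$. Put $T_0 = S$ and $T_{n+1} = T(T_n^\ep)$, always attaching the copies to the original $S$. These semigroups form a chain, and their union $T$ satisfies $T = T(T^\ep)$. So $T$ is rigid, and we have isometric embeddings of spaces $f_i : T^\ep \to T$ satisfying \eqref{joints}.

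For proper $\te$ and $t, t', w, w' \in T^\ep$ we have
\begin{equation} \label{code}
f_i(t) w \eq\te f_i(t') w' \quad \Longrightarrow \quad t \eq\te t' \mbox{ and } w \eq\te w'.
\end{equation}
Indeed, $f_i(t) \eq\te f_i(t')$ follows from the $\te$-forms if one of these points is $\te$-new, and from Lemma~\ref{Anchor}(2) otherwise. Then (R1) gives $w \eq\te w'$.

Form $S'$ by adjoining to $T$ new {\it symbols} $x_1, \dots, x_6, y$, subject to the relations
$$
x_i \, t \, y = f_i(t) \qquad (t \in T^\ep).
$$
Read from left to right in the free product, these relations decrease the number of symbols, and two different applications never share a symbol. Hence each element of $S'^\ep$ has a unique normal form
$$
t_0 \sigma_1 t_1 \cdots \sigma_n t_n,
$$
with {\it coefficients} $t_j \in T^\ep$ and symbols $\sigma_j$, in which every $y$ precedes every $x_i$. Call $(\sigma_1, \dots, \sigma_n)$ its {\it shape}.

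Give two elements of equal shape the join of the distances of corresponding coefficients, and two elements of different shapes the distance $1$. The shape of a product $pq$ depends only on the shapes of $p$ and $q$. Its coefficients are built from those of $p$ and $q$ by multiplication and the maps $f_i$, through expressions that depend only on the shapes and together involve every coefficient of $p$ and $q$. So $S'$ is metric. Since $x_i c_i y = f_i(c_i)$ and $x_i d_i y = f_i(d_i)$, the assertion about $(a, b)$ follows from \eqref{joints}. It remains to check rigidity.
\medskip

(R1) A left factor $y$ can clearly be cancelled, and a left factor from $T$ can be cancelled by (R1) in $T$. Consider $x_i q$. If the shape of $q$ does not begin with $y$, then $x_i q$ is in normal form, with first coefficient $\ep$. If $q = t_0 y t_1 \cdots$, then the first coefficient of $x_i q$ is $f_i(t_0) t_1 \ne \ep$. So $x_i q \eq\te x_i q'$ forces $q$ and $q'$ into the same case. Then $q \eq\te q'$, directly in the first case and by \eqref{code} in the second.
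\medskip

(R2) Let $p \eq\te p'q'$ and $p' \eq{\te'} pq$. Let $p$ have coefficients $t_0, \dots, t_n$, and suppose that its first $j$ symbols survive in $pq$ while the others are cancelled. Then the coefficients of $pq$ begin with $t_0, \dots, t_{j-1}, t_j r$, where $r \in T^\ep$, and $r \ne \ep$ if $j < n$. Define $t'_0, \dots, t'_{n'}$, $j'$ and $r'$ in the same way for $p'q'$. By symmetry assume $j \le j'$.

Compare the coefficients with index $j$. We have $t'_j \eq{\te'} t_j r$. We also have $t_j \eq\te t'_j$ if $j < j'$, and $t_j \eq\te t'_j r'$ if $j = j'$. By (R2) in $T$ we get $r = \ep$, so $j = n$. Since $p'q'$ has $n$ symbols, $j' = n$ too. Then (R2) in $T$ also gives $r' = \ep$, so $n' = n$. Thus nothing cancels in $pq$ or $p'q'$, and both have exactly $n$ symbols. Hence $q = r = \ep$ and $q' = r' = \ep$.
\medskip

(R3) The hypotheses and (R1) give $q \eq\te q'$. So the coefficients of $pq$ and $p'q'$ are values of the same expressions, at arguments that are $\eq\te$-related. If two such values are $\eq{\te'}$-related, then so are all corresponding arguments. This follows by induction on the expression, using (R3) and (R1) in $T$ for a product and the fact that each $f_i$ is isometric. Hence $p \eq{\te'} p'$.
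\end{prf}

\noindent {\bf Proof of Theorem~\ref{Main1}.}
Start with the semigroup of Lemma~\ref{Start}. Apply Proposition~\ref{Step} successively to all admissible sextuples of its elements, taking unions at limit ordinals. Repeat this process countably many times and take the union. We obtain a rigid semigroup $S$ of cardinality $\aleph_0 + |D|$ whose distance maps onto $D$. Whenever $\de(a, b) \le \de(c_1, d_1) \vee \de(c_2, d_2)$ in $S$, the pair $(a, b)$ lies in the congruence generated by $(c_1, d_1)$ and $(c_2, d_2)$.

Let $\rho$ be a congruence on $S$. By the property just stated, $J = \{\de(c, d) : (c, d) \in \rho\}$ is an ideal of $D$, and $\rho$ contains every pair whose distance lies in $J$. So $\rho$ is $\eq\te$ for $\te = \bigvee J$. Hence $\Con S \cong L$.

By (R1) with $\te = 0$, $S$ is left cancellative. By (R2), $\de(s, s^2) = 1$ for all $s \in S$. So $S$ has no idempotents, and the Rees congruence of every ideal is universal, which means that $S$ is simple. \qed
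\bigskip

We turn to Theorem~\ref{Main2}. {\it From now on $L$ is distributive, and $1$ need not be compact.} Then $D$ is a distributive semilattice. We use a result of Pudl\'ak \cite{Pudlak85}: every finite subset of a distributive $(\vee, 0)$-semilattice lies in a finite $(\vee, 0)$-subsemilattice that is a distributive lattice in its own order.

\begin{lem} \label{Cover}
There are a $(\vee, 0)$-semilattice $E$, a surjective homomorphism $\varphi : E \to D$, and a multiplication on $E$, not necessarily associative, which preserves $\vee$ and $0$ in each variable, such that
\begin{description}
\item[{\rm(E1)}] $\varphi(ef) \le \varphi(e)$ and $\varphi(ef) \le \varphi(f)$;
\item[{\rm(E2)}] if $\varphi(e) \le \al \vee \be$ with $\al, \be \in D$, then $e \le e_1 \vee e_2$ for some $e_1, e_2$ with $\varphi(e_1) = \al$ and $\varphi(e_2) = \be$;
\item[{\rm(E3)}] if $\varphi(e) \le \varphi(e')$, then $e \le fe'$ for some $f \in E$.
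\end{description}
\end{lem}

\begin{prf}
By induction on $|F|$, choose for each finite $F \subseteq D$ a finite distributive $(\vee, 0)$-subsemilattice $D_F \supseteq F$, so that $F \subseteq G$ implies $D_F \subseteq D_G$. Write $\wedge_F$ for the meet of $D_F$. For $F \subseteq G$ and $\al, \be \in D_F$ we have $\al \wedge_F \be \le \al \wedge_G \be$.

Let $E$ be generated by symbols $[F, \al]$ with $\al \in D_F$, subject to
$$
[F, 0] = 0, \qquad [F, \al \vee \be] = [F, \al] \vee [F, \be], \qquad [F, \al] \le [G, \al] \quad (F \subseteq G).
$$
Put $\varphi[F, \al] = \al$ and
$$
[F, \al] \, [G, \be] = [F \cup G, \ \al \wedge_{F \cup G} \be].
$$
By distributivity and the inequality between meets, this rule respects the relations in each variable. So it extends to $E$, and (E1) holds.

Each $e \in E$ satisfies $e \le [F, \varphi(e)]$ for all sufficiently large $F$. This gives (E2), with $e_1 = [F, \al]$ and $e_2 = [F, \be]$. For (E3), write $e' = \bigvee_i [G_i, \be_i]$ and take $f = [F, \varphi(e)]$, where $F$ is sufficiently large and contains every $G_i$. Then $fe' = \bigvee_i [F, \varphi(e) \wedge_F \be_i] = f \ge e$.
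\end{prf}

By a {\it graph} we now mean an undirected graph $X$ with a base point $o$, whose edges carry weights in $E$. For an ideal $I$ of $E$, write $v \eq I v'$ if some path from $v$ to $v'$ has all its weights in $I$. For the principal ideal of $e$ we write $\eq e$.

The graph is {\it normed} if there is a function $|\cdot| : X \to E$ such that $v \eq I o$ if and only if $|v| \in I$. Equivalently, $|o| = 0$, $v \eq{|v|} o$ for all $v$, and $|v| \le |v'| \vee e$ whenever an edge of weight $e$ joins $v$ and $v'$. A {\it morphism} of normed graphs is a map $k$ of vertices that preserves all the relations $\eq I$ and satisfies $|ko| = 0$. It follows that $|kv| \le |v|$.

We need three constructions. The {\it wedge} of normed graphs is their disjoint union with the base points identified. It is normed, and collapsing all summands but one is a morphism.

The {\it product} $X \otimes X'$ has vertex set $X \times X'$ and base point $(o, o)$. An edge of weight $e$ from $v$ to $v'$ gives edges of weight $e|w|$ from $(v, w)$ to $(v', w)$. An edge of weight $e$ from $w$ to $w'$ gives edges of weight $|v|e$ from $(v, w)$ to $(v, w')$. The product is normed, with $|(v, w)| = |v| \, |w|$. Since morphisms do not increase norms, a product $k \otimes k'$ of morphisms is a morphism.

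Finally, let $X, Y$ be normed, and let $a, b \in X$ and $y \in Y$ satisfy $a \eq{|y|} b$. To {\it attach a cell} of type $(a, b, y)$ to $X$, add four disjoint copies $\iota_1 Y, \dots, \iota_4 Y$ of $Y$, and join each of the pairs
$$
(a, \iota_1 o), \quad (\iota_1 y, \iota_2 o), \quad (\iota_2 y, \iota_4 y), \quad (\iota_4 o, \iota_3 y), \quad (\iota_3 o, b)
$$
by an edge of weight $0$. If a path through the cell from $a$ to $b$ has all its weights in $I$, then $|y| \in I$. So the relations $\eq I$ on $X$ do not change. Since $|a| \vee |y| = |b| \vee |y|$, the new graph is normed, with
\begin{equation} \label{norms}
\begin{array}{ll}
|\iota_1 u| = |a| \vee |u|, \qquad & |\iota_2 u| = |a| \vee |y| \vee |u|, \\
|\iota_3 u| = |b| \vee |u|, & |\iota_4 u| = |b| \vee |y| \vee |u|.
\end{array}
\end{equation}

Let $\Gamma_0(Y) = \{o\}$. Obtain $\Gamma_{r+1}(Y)$ from $\Gamma_r(Y)$ by attaching one new cell of every possible type, and put $\Gamma(Y) = \bigcup_r \Gamma_r(Y)$. Let $P$ be the wedge, over all $(e, f) \in E \times E$, of paths that start at $o$ and have two edges, of weights $e$ and $f$. Put $Y_0 = P$, and define
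$$
B_n = \Gamma(Y_n), \qquad Y_{n+1} = \mbox{the wedge of } P \mbox{ and } B_n \otimes B_n.
$$
By the formulas for the norms, each construction takes norm-preserving inclusions of subgraphs to such inclusions. So the $Y_n$ and the $B_n$ form chains, whose unions $Y$ and $B$ are normed. Since paths are finite, $B = \Gamma(Y)$, and $Y$ is the wedge of $P$ and $B \otimes B$.

The first copy in a cell of type $(o, o, o)$ gives a norm-preserving morphism $\kappa : Y \to B$. In particular, every element of $E$ is the norm of a vertex of $B$.

\begin{lem} \label{Extend}
Every morphism $k : \Gamma_r(Y) \to B$ extends to a morphism $B \to B$.
\end{lem}

\begin{prf}
Consider a cell of type $(a, b, y)$ attached to $\Gamma_r(Y)$. Since $ka \eq{|y|} kb$, the graph $B$ contains a cell of type $(ka, kb, y)$. Map the four copies in the first cell identically onto those in the second. This extends $k$ to $\Gamma_{r+1}(Y)$, and we continue by induction.
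\end{prf}

A {\it test} on a normed graph $X$ is a morphism $X \to B$. For vertices $v, v'$ of $X$ and ideals $I, I'$ of $E$, write $(v, I) \approx (v', I')$ if
$$
|kv| \in I \ \Longleftrightarrow \ |kv'| \in I' \qquad \mbox{for every test } k \mbox{ on } X.
$$
This is an equivalence relation, and $v \eq I v'$ implies $(v, I) \approx (v', I)$. Call the pair $v, v'$ {\it resolved} in $X$ if, for all $I, I'$, the relation $(v, I) \approx (v', I')$ implies that $v \eq I t \eq{I'} v'$ for some $t \in X$. When looking for $t$, we may replace $v$ by an $\eq I$-related vertex and $v'$ by an $\eq{I'}$-related vertex.

\begin{lem} \label{Resolved}
Every pair of vertices of $B$ is resolved in $B$.
\end{lem}

\begin{prf}
We show by induction on $n$ that the pairs in $Y_n$ are resolved in $Y$ and the pairs in $B_n$ are resolved in $B$. The test $\kappa$ shows that, in $Y$,
\begin{equation} \label{base}
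(u, I) \approx (o, I') \quad \Longrightarrow \quad u \eq I o.
\end{equation}
In each of the following steps we assume $(v, I) \approx (v', I')$.
\medskip \\
\textbf{Step 1.} Suppose that $v, v'$ lie in different wedge summands of $Y$, counting each path of $P$ as a summand, or that one of them is $o$. Collapsing summands and using \eqref{base}, we can take $t = o$. Suppose next that $v$ is the middle vertex and $v'$ the last vertex of a path of $P$, whose second edge has weight $f$. Sending $v'$ to a vertex of norm $f$ and all other vertices to $o$ is a test. So $f \in I'$, and we take $t = v$. In particular, the pairs in $Y_0$ are resolved.
\medskip \\
\textbf{Step 2.} Suppose that the pairs in $Y_n$ are resolved. We treat the pairs in $\Gamma_r(Y_n)$ by induction on $r$, the case $r = 0$ being trivial. Let $v, v' \in \Gamma_{r+1}(Y_n)$.

For a cell $C$ of type $(a, b, y)$ attached in the last round, and for $i \in \{1, 2\}$ and $j \in \{3, 4\}$, define a morphism $\pi_{ij} : \Gamma_{r+1}(Y) \to Y$ as follows. It sends $\iota_i u$ and $\iota_j u$ to $u$, and everything outside $C$ to $o$. Of the two remaining copies, it sends one with odd index to $o$ and one with even index to $y$. By Lemma~\ref{Extend}, the composite of $\pi_{ij}$ with any test on $Y$ extends to a test on $B$. Hence
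\begin{equation} \label{fold}
(\pi_{ij} v, I) \approx (\pi_{ij} v', I') \quad \mbox{in } Y.
\end{equation}
\textbf{Case 1.} No cell of the last round contains both vertices. If $v$ lies in such a cell $C$, then \eqref{fold} and \eqref{base} give $\pi_{ij} v \eq I o$ for all $i, j$. So $v \eq I a$ or $v \eq I b$. The same applies to $v'$. Thus we can move both vertices into $\Gamma_r(Y_n)$.
\medskip \\
\textbf{Case 2.} $v = \iota_l u$ and $v' = \iota_l u'$ lie in one copy in $C$. By \eqref{fold} we have $(u, I) \approx (u', I')$. So $u \eq I t \eq{I'} u'$ for some $t \in Y$, and $\iota_l t$ is the required vertex.
\medskip \\
\textbf{Case 3.} The vertices lie in different copies on the same side of $C$, say $v = \iota_1 u$ and $v' = \iota_2 u'$. Using $\pi_{23}$ and \eqref{base} we get $u' \eq{I'} o$. So $v' \eq{I'} \iota_1 y$, and Case~2 applies.
\medskip \\
\textbf{Case 4.} The vertices lie on opposite sides of $C$, say $v$ in copy $1$ or $2$ and $v'$ in copy $3$ or $4$. Since $\pi_{13} v' = \pi_{23} v'$, relation \eqref{fold} gives $(\pi_{13} v, I) \approx (\pi_{23} v, I)$. This pair lies in $Y_n$, so $\pi_{13} v \eq I \pi_{23} v$. If $v = \iota_1 u$, this says that $u \eq I o$, so $v \eq I a$. If $v = \iota_2 u$, it says that $y \eq I u$, so $v \eq I \iota_2 y$. In the same way, $v' \eq{I'} b$ or $v' \eq{I'} \iota_4 y \eq 0 \iota_2 y$. After these replacements either the vertices coincide or Case~1 applies.
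\medskip \\
\textbf{Step 3.} Suppose that the pairs in $B_n$ are resolved. In view of Step~1, it remains to treat $v = (u, w)$ and $v' = (u', w')$ in $B_n \otimes B_n$. Consider the ideals
$$
J = \{e : e|w| \in I\}, \qquad J' = \{e : e|w'| \in I'\}.
$$
For each test $k$ on $B$, the map $\kappa \circ (k \otimes {\rm id})$ extends to a test on $Y$. Hence $(u, J) \approx (u', J')$, and so $u \eq J t \eq{J'} u'$ for some $t \in B$. This gives $v \eq I (t, w)$ and $v' \eq{I'} (t, w')$.

Repeat the argument for this new pair in the second coordinate, with the ideals $\{e : |t|e \in I\}$ and $\{e : |t|e \in I'\}$. It yields $t' \in B$ with $v \eq I (t, t') \eq{I'} v'$.
\end{prf}

Taking $I = I'$, we see that $v \eq I v'$ in $B$ if and only if $(v, I) \approx (v', I)$. The latter condition is preserved by arbitrary intersections of ideals. So there is a least ideal $I$ with $v \eq I v'$. It is principal because paths are finite; call its generator $\Delta(v, v')$.

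Put $\de = \varphi \circ \Delta$, and let $Q$ be the space obtained from $B$ by identifying vertices at distance $0$. Its distance maps onto $D$. For $\te \in L$, its relation $\eq\te$ is induced by $\eq{I_\te}$, where $I_\te = \{e : \varphi(e) \le \te\}$.

Let $\mathcal H$ consist of the first projection $Q \times Q \to Q$ and all maps
$$
H(p, w) = \iota_i(p, kw),
$$
where $k$ is a test on $B$ and $\iota_i$ is one of the four copies in a cell of $B$. By (E1), each $H \in \mathcal H$ preserves every $\eq\te$ in each variable. In particular it is well defined on $Q$. Moreover $H(o, w)$ does not depend on $w$, since $|(o, kw)| = 0$.

\begin{prop} \label{Generate}
Let $\rho$ be an equivalence relation on $Q$. Let $J(\rho)$ be the set of those $\al \in D$ for which $\rho$ contains all pairs at distance at most $\al$.
\begin{description}
\item[{\rm(1)}] $J(\rho)$ is an ideal of $D$;
\item[{\rm(2)}] if $(H(p, v), H(p, v')) \in \rho$ for all $H \in \mathcal H$ and $p \in Q$, then $\de(v, v') \in J(\rho)$.
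\end{description}
\end{prop}

\begin{prf}
We work with representatives in $B$.

(1) Let $\al, \be \in J(\rho)$ and $\de(a, b) \le \al \vee \be$. By (E2), $\Delta(a, b) \le e_1 \vee e_2$ with $\varphi(e_1) = \al$ and $\varphi(e_2) = \be$. Let $y \in P$ be the last vertex of the path with weights $e_1, e_2$. A cell of type $(a, b, y)$ provides a path from $a$ to $b$ with weights among $0, e_1, e_2$. So $(a, b) \in \rho$.

(2) Put $\te = \bigvee J(\rho)$. By (1), the compact elements below $\te$ are those of $J(\rho)$, and $\rho$ contains $\eq\te$. By Lemma~\ref{Resolved} and symmetry, it suffices to show that $\varphi(|kv'|) \le \te$ implies $\varphi(|kv|) \in J(\rho)$ for every test $k$.

Let $\de(a, b) \le \varphi(|kv|)$. By (E3) there is $p \in B$ with $\Delta(a, b) \le |p| \, |kv|$. So $B$ has a cell of type $(a, b, y)$ with $y = (p, kv)$. By hypothesis, $\iota_i y$ is $\rho$-related to $\iota_i(p, kv')$. By (E1), $\iota_i(p, kv') \eq\te \iota_i o$. Thus $(\iota_i y, \iota_i o) \in \rho$ for all four $i$, and hence $(a, b) \in \rho$.
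\end{prf}

It remains to combine the maps in $\mathcal H$ into a single operation.
\medskip

\noindent {\bf Proof of Theorem~\ref{Main2}.}
Take an infinite set $\Sigma$ with $|\Sigma| \ge |Q| + |\mathcal H|$. Let $X$ be the set of all words, including the empty word $\ep$, in the alphabet $\Sigma \times (Q \setminus \{o\})$. We view $X$ as a tree of copies of $Q$.

For each {\it block} $\mathbf b = (x, \sigma) \in X \times \Sigma$, define $j_{\mathbf b} : Q \to X$ by $j_{\mathbf b}(o) = x$ and $j_{\mathbf b}(p) = x(\sigma, p)$ for $p \ne o$. Define $r_{\mathbf b} : X \to Q$ by $r_{\mathbf b}(w) = p$ if $w$ begins with $x(\sigma, p)$, and $r_{\mathbf b}(w) = o$ if there is no such $p$. Then
$$
\de(w, w') = \bigvee_{\mathbf b} \de(r_{\mathbf b} w, r_{\mathbf b} w')
$$
has only finitely many nonzero terms. It is a distance on $X$ for which each $j_{\mathbf b}$ is isometric, so it maps onto $D$. Following the tree, we can join $w$ to $w'$ by finitely many steps, each lying in some $j_{\mathbf b}(Q)$ and of distance at most $\de(w, w')$.

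We define maps $\lambda_x : X \to X$ by induction on the length of $x$. Let $\lambda_\ep$ be constant with value $\ep$. If $\lambda_x$ is not constant, put $\lambda_{x(\sigma, p)} = \lambda_x$. If $\lambda_x$ is constant with value $c$, consider all triples $(H, \mathbf s, \mathbf t)$, where $H \in \mathcal H$ and $\mathbf s, \mathbf t$ are blocks, such that $j_{\mathbf t} H(o, o) = c$. There is at least one such triple, using the first projection, and there are at most $|\Sigma|$. Map $\Sigma$ onto the set of these triples. If $\sigma$ is sent to $(H, \mathbf s, \mathbf t)$, put
\begin{equation} \label{translation}
\lambda_{x(\sigma, p)}(w) = j_{\mathbf t} H(p, r_{\mathbf s} w).
\end{equation}
For $p = o$ the right-hand side equals $\lambda_x(w)$.

Define $x \cdot w = \lambda_x(w)$. Then $\ep$ is a left zero. The product preserves each $\eq\te$ in the second variable. It does so in the first variable within each block, and hence on all of $X$. So $X$ is a metric groupoid.

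Using the first projection for $H$, we see by induction on the length of $c$ that every constant map $w \mapsto c$ is some $\lambda_x$. Hence the right-hand side of \eqref{translation} is a left translation for all choices of $H$, $p$, $\mathbf s$ and $\mathbf t$.

Let $\rho$ be a congruence on $X$, and let $\rho_{\mathbf t}$ be its inverse image under $j_{\mathbf t}$. By Proposition~\ref{Generate}(1), $J = \bigcap_{\mathbf t} J(\rho_{\mathbf t})$ is an ideal of $D$. Put $\te = \bigvee J$. Then $\rho$ contains $\eq\te$ on each block, and hence on $X$. Conversely, let $(w, w') \in \rho$. Applying the translations \eqref{translation} and Proposition~\ref{Generate}(2), we get $\de(r_{\mathbf s} w, r_{\mathbf s} w') \in J(\rho_{\mathbf t})$ for all $\mathbf s, \mathbf t$. So $\de(w, w') \in J$. Thus $\rho$ is $\eq\te$, and $\Con X \cong L$. \qed
\medskip

\noindent {\bf Proof of Corollary~\ref{Noetherian}.}
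Necessity is clear. In a lattice with a least element and the ascending chain condition, every subset has a join, which equals the join of a finite subset. So the lattice is algebraic and all its elements are compact. Theorem~\ref{Main1} represents it by a semigroup, which is then congruence Noetherian. \qed

\section{Some other applications}

Simplicity, left cancellativity and the absence of idempotents place no restriction on the lattices of Theorem~\ref{Main1}.

\begin{cor}
The following are equivalent for a lattice $L$ with more than one element:
\begin{description}
\item[$(1)$] $L$ is algebraic and its greatest element is compact;
\item[$(2)$] $L \cong \Con A$ for an algebra $A$, of any type, whose universal congruence is finitely generated;
\item[$(3)$] $L \cong \Con S$ for a simple, left cancellative semigroup $S$ in which every pair $(s, s^2)$ generates the universal congruence.
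\end{description}
\end{cor}

\begin{prf}
The compact congruences are the finitely generated ones, so (3) implies (2) and (2) implies (1). Theorem~\ref{Main1} and the last paragraph of its proof show that (1) implies (3).
\end{prf}

The lattices of \cite{FLT, Taylor} become representable once a single element is added.

\begin{cor}
Every algebraic lattice is isomorphic to the lattice of all congruences other than the universal one on some semigroup.
\end{cor}

\begin{prf}
Adjoin a new greatest element. The resulting lattice is algebraic and the new element is compact, so Theorem~\ref{Main1} applies.
\end{prf}

Graph inverse semigroups have a zero, while the semigroups constructed above do not. This is unavoidable even for small finite lattices. Let $M_n$ be the lattice of height two with $n$ atoms. The second half of the next corollary uses a standard term condition argument, as in \cite{FLT, Taylor}.

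\begin{cor}
For $n \ge 4$, the lattice $M_n$ is the congruence lattice of a semigroup, but not of a semigroup with zero.
\end{cor}

\begin{prf}
The first assertion follows from Corollary~\ref{Noetherian}. Suppose that $S$ has a zero and $\Con S \cong M_n$. Let $\al, \be, \ga$ be distinct atoms and $(s, s') \in \ga$. The set $K = \{z \in S : zs = zs'\}$ contains the zero. If $z \in K$ and $(z, z') \in \al$, then $(z's, z's') \in \al \cap \ga$, so $z' \in K$. The same holds for $\be$. Since $\al \vee \be$ is universal, $K = S$.

Thus each left translation is constant on the classes of every atom, and hence on $S$. So all products are zero, and every equivalence on $S$ is a congruence. But the only partition lattice of height two is $M_3$.
\end{prf}

\begin{rem}
Two questions are left open. We do not know whether the groupoid in Theorem~\ref{Main2} can be replaced by a semigroup when the greatest element is not compact. Nor do we know whether the semigroup in Theorem~\ref{Main1} can be chosen finitely generated when $D$ is countable.
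\end{rem}

\begin{thebibliography}{99}

\bibitem{AMM} M. Anagnostopoulou-Merkouri, Z. Mesyan, J. D. Mitchell, Properties of congruence lattices of graph inverse semigroups, {\it Internat. J. Algebra Comput.} {\bf 34} (2024), 371--396.

\bibitem{AshHall} C. J. Ash, T. E. Hall, Inverse semigroups on graphs, {\it Semigroup Forum} {\bf 11} (1975), 140--145.

\bibitem{Byleen} K. Byleen, Embedding any countable semigroup in a 2-generated congruence-free semigroup, {\it Semigroup Forum} {\bf 41} (1990), 145--153.

\bibitem{FLT} R. Freese, W. A. Lampe, W. Taylor, Congruence lattices of algebras of fixed similarity type, I, {\it Pacific J. Math.} {\bf 82} (1979), 59--68.

\bibitem{GratzerSchmidt} G. Gr\"atzer, E. T. Schmidt, Characterizations of congruence lattices of abstract algebras, {\it Acta Sci. Math. (Szeged)} {\bf 24} (1963), 34--59.

\bibitem{Jonsson} B. J\'onsson, On the representation of lattices, {\it Math. Scand.} {\bf 1} (1953), 193--206.

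\bibitem{Lampe} W. A. Lampe, Congruence lattices of algebras of fixed similarity type, II, {\it Pacific J. Math.} {\bf 103} (1982), 475--508.

\bibitem{LampeSurvey} W. A. Lampe, Results and problems on congruence lattice representations, {\it Algebra Universalis} {\bf 55} (2006), 127--135.

\bibitem{LuoWang} Y. Luo, Z. Wang, On lattice of congruences on graph inverse semigroups, arXiv:2006.15745.

\bibitem{LuoWangWei} Y. Luo, Z. Wang, J. Wei, Distributivity in congruence lattices of graph inverse semigroups, arXiv:2303.15797.

\bibitem{MesyanMitchell} Z. Mesyan, J. D. Mitchell, The structure of a graph inverse semigroup, {\it Semigroup Forum} {\bf 93} (2016), 111--130.

\bibitem{PopovichRepnitskii} A. L. Popovich, V. B. Repnitskii, On the representation of lattices by congruence lattices of semigroups (in Russian), {\it Trudy Inst. Mat. i Mekh. UrO RAN} {\bf 16} (2) (2010), 199--208.

\bibitem{Pudlak76} P. Pudl\'ak, A new proof of the congruence lattice representation theorem, {\it Algebra Universalis} {\bf 6} (1976), 269--275.

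\bibitem{Pudlak85} P. Pudl\'ak, On congruence lattices of lattices, {\it Algebra Universalis} {\bf 20} (1985), 96--114.

\bibitem{RTW} P. R\r{u}\v{z}i\v{c}ka, J. T\r{u}ma, F. Wehrung, Distributive congruence lattices of congruence-permutable algebras, {\it J. Algebra} {\bf 311} (2007), 96--116.

\bibitem{Taylor} W. Taylor, Some applications of the term condition, {\it Algebra Universalis} {\bf 14} (1982), 11--24.

\bibitem{Wang} Z.-P. Wang, Congruences on graph inverse semigroups, arXiv:1806.10721.

\bibitem{Wehrung} F. Wehrung, A solution to Dilworth's congruence lattice problem, {\it Adv. Math.} {\bf 216} (2007), 610--625.

\end{thebibliography}
\end{document}
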